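\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ch}{\mathcal{H}^1}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tu}{\tilde u}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Half-space solutions for arbitrary multi-well potentials]{Half-space solutions of planar Allen--Cahn systems with arbitrary multi-well potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\Delta u=\nabla W(u)$ on the half-plane, with finite-energy Dirichlet data, or on the plane. The potential $W:\R^m\to[0,\infty)$ is only assumed to have finitely many nondegenerate wells. We prove that every bounded solution with linear energy growth, minimizing or not, has a unique blow-down limit, and that its diffuse interface stays within logarithmic distance of finitely many rays. The logarithm is optimal. For half-space minimizers we show that the blow-down is a minimizing cone and that every stably minimizing cone occurs. We also obtain the asymptotics along interior interfaces without nondegeneracy of the heteroclinics, and the order of the height of boundary layers.
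\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical formulation and main results}
Let $\Omega$ be the half-plane $\R^2_+=\{(x,y):y>0\}$ or the plane $\R^2$. We study the system
\begin{equation}\label{eq}
\Delta u-\nabla W(u)=0,\qquad u:\Omega\to\R^m,
\end{equation}
whose energy is $J(u,D)=\int_D e(u)\,dz$, with $e(u)=\frac12|\nabla u|^2+W(u)$. There are two hypotheses on $W$, and the second is used only for minimizers.
\begin{itemize}
\item[(W1)] $W\in C^2(\R^m;[0,\infty))$ has a finite zero set $\A=\{a_1,\dots,a_N\}$, and each $D^2W(a_i)$ is positive definite.
\item[(W2)] $\nabla W(p)\cdot p>0$ for all large $|p|$.
\end{itemize}
By a \emph{solution} we mean a map $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ satisfying \eqref{eq} and $|u|+|\nabla u|\le M$ for some $M$. On the half-plane we also require that $u_0=u(\cdot,0)$ satisfy
\begin{equation}\label{data}
\int_\R\Big(\frac12|u_0'|^2+W(u_0)\Big)dx<\infty .
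\end{equation}
Write $u_r(z)=u(rz)$, $\be_\theta=(\cos\theta,\sin\theta)$, $\nu_\theta=(-\sin\theta,\cos\theta)$ and $l_\theta=\{r\be_\theta:r>0\}$.

\begin{theorem}\label{thm1}
Assume \textup{(W1)}. Let $u$ be a solution with $J(u,\Omega\cap B_R)\le MR$ for $R\ge1$. There are finitely many rays $l_{\theta_j}\subset\Omega$ and a map $\tu$, equal to a well on each of the complementary sectors, such that
\begin{equation}\label{main}
|u(z)-\tu(z)|+|\nabla u(z)|\le C(2+|z|)^K e^{-c\,\dist(z,\Sigma)},\qquad
\Sigma:=\{0\}\cup\partial\Omega\cup\bigcup_j l_{\theta_j},
\end{equation}
for some constants $C,K,c>0$. In particular the blow-down limit is unique, and
\begin{equation}\label{rate}
\|u_r-\tu\|_{L^1(\Omega\cap B_1)}\le C\,\frac{\log r}{r}\qquad(r\ge2).
\end{equation}
Moreover, $2rW(u_r)\,dz\rightharpoonup\sum_j\tau_j\ch|_{l_{\theta_j}}$ in $\Omega$, with weights $\tau_j\ge\eta(W,M)>0$. On the plane, $\sum_j\tau_j\be_{\theta_j}=0$. On the half-plane,
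\begin{equation}\label{flux}
\sum_j\tau_j\sin\theta_j=\int_\R\Big(\frac12|u_0'|^2+W(u_0)-\frac12|\partial_yu(x,0)|^2\Big)dx .
\end{equation}
\end{theorem}

Periodic solutions show that the growth assumption cannot be dropped. It is automatic for \emph{minimizing solutions}, that is, solutions that minimize $J(\cdot,D)$ for their own boundary values on every bounded Lipschitz domain $D\subset\Omega$. For these we take $\Omega=\R^2_+$ and
\begin{equation}\label{limits}
u_0(+\infty)=a_1,\qquad u_0(-\infty)=a_2 .
\end{equation}
Let $d(p,q)$ be the infimum of $\int\sqrt{2W(\gamma)}\,|\gamma'|$ over paths $\gamma$ from $p$ to $q$. A \emph{partition} is a map $w\in BV_{loc}(\overline{\R^2_+};\A)$. We always extend it to $\{y<0\}$ by $g=a_1\chi_{\{x>0\}}+a_2\chi_{\{x<0\}}$. With $S_w$ the jump set of the extension, put
\[
J_*(w,s)=\int_{S_w\cap B_s\cap\{y\ge0\}}d(w^+,w^-)\,d\ch ,
\]
so that a mismatch with $g$ on the wall $\{y=0\}$ is charged. A partition $v$ is \emph{minimizing} if $J_*(v,s)\le J_*(w,s)$ whenever $w=v$ outside $B_{s'}$ for some $s'<s$.

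A \emph{cone} is a $0$-homogeneous partition. It is given by angles $0\le\alpha_1<\dots<\alpha_k\le\pi$ and phases $b_0=a_1,b_1,\dots,b_k=a_2$, with a jump from $b_{l-1}$ to $b_l\neq b_{l-1}$ across $l_{\alpha_l}$. A jump at angle $0$ or $\pi$ is a boundary interface. We set $\sigma_l=d(b_{l-1},b_l)$ and $\Theta(v)=\sum_l\sigma_l$, so $J_*(v,s)=\Theta(v)s$.

\begin{definition}
A minimizing cone $v$ is \emph{stably minimizing} if
\begin{itemize}
\item[(S1)] every partition $w$ with the same inner trace as $v$ on the unit semicircle and with $J_*(w,1)=\Theta(v)$ equals $v$ in $B_1$;
\item[(S2)] every cone $v'$ with $\Theta(v')=\Theta(v)$ that is sufficiently close to $v$ in $L^1(B_1)$ is minimizing.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm2}
Assume \textup{(W1)} and \textup{(W2)}, and let $u_0$ satisfy \eqref{data} and \eqref{limits}.
\begin{enumerate}
\item[(a)] Theorem \ref{thm1} applies to every minimizing solution with trace $u_0$, and $\tu$ is a minimizing cone. Every minimizing cone has pairwise distinct phases and satisfies
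\begin{equation}\label{chain}
\Big|\sum_{l=p+1}^q\sigma_l\be_{\alpha_l}\Big|\le d(b_p,b_q)\qquad(0\le p,\ \ p+2\le q\le k).
\end{equation}
\item[(b)] Conversely, let $u_0\in C^2$ have bounded first and second derivatives. Then every stably minimizing cone is the blow-down of a minimizing solution with trace $u_0$.
\item[(c)] Every cone with $k=1$ is stably minimizing. If the numbers $d(a_i,a_j)$ are the edge lengths of a nondegenerate Euclidean simplex, then a cone is minimizing if and only if \eqref{chain} holds, and it is stably minimizing if these inequalities are strict.
\end{enumerate}
\end{theorem}

\begin{rmk}\label{rmk1}
Geng \cite{G} treats minimizers with $m=2$, and either three wells with strict triangle inequalities or equal surface tensions. In both cases the tensions form a simplex. Then \eqref{chain} says that $k\le2$ and that the middle phase opens at least the Young angle. This recovers \cite[Theorem 1.1]{G}. Part (b) adds that every cone in that list occurs, for every datum as in (b), except possibly those with exactly the Young angle. The exception is real: see Remark \ref{threshold}.
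\end{rmk}

The last theorem describes minimizers near the interfaces. The small constant $\delta_0=\delta_0(W)$ is fixed in Section \ref{sec2}.

\begin{theorem}\label{thm3}
Let $u$ be as in Theorem \ref{thm2}(a), and let $\tu$ have phases $b_l$ and angles $\alpha_l$.
\begin{enumerate}
\item[(a)] The rays of Theorem \ref{thm1} are the $l_{\alpha_l}$ with $0<\alpha_l<\pi$, and their weights are the $\sigma_l$.
\item[(b)] Let $0<\alpha_l<\pi$, $a=b_{l-1}$, $b=b_l$, and assume
\begin{equation}\label{strict}
d(a,b)<d(a,p)+d(p,b)\qquad\text{for all }p\in\A\setminus\{a,b\}.
\end{equation}
In the coordinates $z=x\be_{\alpha_l}+y\nu_{\alpha_l}$ we have, for some $\varepsilon>0$,
\[
|u-\tu|+|\nabla u|\le Ce^{-c|y|}\qquad\text{for }|y|\le\varepsilon x .
\]
There is $h\in\R$ such that, as $x\to\infty$, the slices $u(x,\cdot)$ are precompact in $C^{2,\beta}_{loc}$ for each $\beta<1$, and every limit is a minimizing heteroclinic $U$ from $a$ to $b$ with $\int y|U'|^2dy=\sigma_lh$. If there are at most countably many such heteroclinics up to translation, then $u(x,\cdot)$ converges.
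\item[(c)] If $\alpha_1>0$, then $u(z)\to a_1$ as $|z|\to\infty$ in the sector $0\le\theta\le\alpha_1/2$. If $\alpha_1=0$, then the height $Y(x)=\inf\{y>0:|u(x,y)-a_1|\ge\delta_0\}$ of the boundary layer satisfies
\[
c\log x\le Y(x)\le C\log x .
\]
The upper bound holds for all large $x$. The lower bound holds outside a set that meets $[R,2R]$ in measure at most $R^{1/2}$ for large $R$. The symmetric statements hold at $\theta=\pi$.
\end{enumerate}
\end{theorem}

\begin{rmk}
By Theorem \ref{thm2}(b),(c), the cone with $k=1$ and $\alpha_1=0$ occurs for every $W$ with (W1), (W2) and $N\ge2$. For the corresponding minimizer, Theorem \ref{thm3}(c) gives $\|u_r-\tu\|_{L^1(B_1^+)}\ge c\log r/r$. Thus \eqref{rate}, and the logarithmic width in \eqref{main}, are optimal.
\end{rmk}

\begin{rmk}
Two questions are not settled here. We do not determine which minimizing cones that are not stably minimizing occur for a given $u_0$. We also do not know whether the slices in Theorem \ref{thm3}(b) converge when the heteroclinics form a continuum.
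\end{rmk}

\subsection{Related results and outline of the paper}
The closest work is \cite{G}. Besides the classification recalled in Remark \ref{rmk1}, it proves convergence to a heteroclinic along interior interfaces when that heteroclinic is unique and spectrally nondegenerate, following Schatzman \cite{Sch}. It does not treat boundary interfaces in this way. Entire minimizing triple junctions were constructed in \cite{AG,SS}, and their blow-downs and ends were studied in \cite{G1,G2,G3}. Four-junctions were constructed in \cite{AFG}, with the rate $r^{-1/12}$ in place of \eqref{rate}. All of these results use minimality.

For general critical points, Bethuel \cite{Be} proved a clearing-out theorem and showed that subsequential sharp-interface limits are stationary varifolds. The Neumann problem is treated in \cite{DFWW}.

Our main tool is a potential $\Phi$ for the stress-energy tensor, used by Smyrnelis \cite{Sm}. In the scalar case $\Phi$ is convex, by Modica's estimate, and K.~Wang \cite{Wa} deduced uniqueness of the blow-down from this. For systems $\Phi$ need not be convex \cite{Sm}. We show that it is convex up to a logarithmic error. The reason is that $\Delta\Phi=2W(u)$. Where a slowly varying function touches $\Phi$ from above, there is little potential energy nearby, and clearing-out makes $D^2\Phi$ exponentially small. We then argue as in the viscosity characterization of convexity \cite{ALL}.

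Section \ref{sec2} collects basic estimates, and Section \ref{sec3} proves the almost convexity of $\Phi$. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

\section{Preliminaries}\label{sec2}

\subsection{Notation}
We write $B_s^+=B_s\cap\R^2_+$ and $A_{s,t}=\{z\in\R^2_+:s<|z|<t\}$. The constants $c,C>0$ may change from line to line. Fix $\delta_0>0$ so that the wells are more than $4\delta_0$ apart, and so that $W(p)$, $\nabla W(p)\cdot(p-a)$ and $d(p,a)$ are all comparable to $|p-a|^2$ when $a\in\A$ and $|p-a|\le\delta_0$. Recall that $|\nabla d(u,a)|\le\sqrt{2W(u)}\,|\nabla u|\le e(u)$, and that $\sqrt W$ is locally Lipschitz.

\subsection{Basic estimates for solutions}
Where $|u-a|\le\delta_0$ we have $\Delta|u-a|^2\ge2|\nabla u|^2+c|u-a|^2$. Comparison and interior estimates give, for $s\ge1$,
\begin{equation}\label{decay}
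|u-a|\le\delta_0\ \text{ in }B_s(z)\subset\Omega\quad\Longrightarrow\quad|u(z)-a|+|\nabla u(z)|\le Ce^{-cs}.
\end{equation}
The next lemma is a form of Bethuel's clearing-out theorem \cite{Be}. We include a proof, along his lines, under our hypotheses.

\begin{lemma}\label{clear}
There are $\eta,s_0,c,C>0$, depending only on $W$ and $M$, with the following property. If $B_s(z)\subset\Omega$, $s\ge s_0$ and $\int_{B_s(z)}W(u)\le\eta s$, then $|u-a|+|\nabla u|\le Ce^{-cs}$ in $B_{s/4}(z)$ for some $a\in\A$.
\end{lemma}

\begin{proof}
Let $f=\dist(u,\A)$, so that $W(u)\ge cf^2$. For any center, $J(u,B_1)\le C\int_{B_3}W(u)$. Indeed, if $f\le\delta_0$ on $B_2$ this is Caccioppoli's inequality, and otherwise the gradient bound gives $\int_{B_3}W(u)\ge c$. Averaging over centers,
\begin{equation}\label{cacc}
J(u,B_s)\le C\int_{B_{s+4}}W(u).
\end{equation}
Fix a center and put $q(s)=J(u,B_s)/s$. We claim that for $s\ge32$ and $q(s)$ small,
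\begin{equation}\label{iter}
q(s/8)\le C\big(\sqrt{q(s)}+s^{-1}\big)q(s).
\end{equation}

For $0<\lambda\le\delta_0/4$, choose a smooth $\gamma:[0,\delta_0]\to[0,2\lambda]$ such that $\gamma(t)=t$ on $[0,\lambda]$, $\gamma'\ge0$ on $[0,\delta_0/2]$, $|\gamma'|\le C\lambda$ on $[\delta_0/2,\delta_0]$, and $\gamma=0$ near $\delta_0$. Let $X(p)=\gamma(|p-a|)\frac{p-a}{|p-a|}$ within $\delta_0$ of a well $a$, and $X=0$ elsewhere. Then $DX\ge-C\lambda I$, $X\cdot\nabla W\ge0$, $|X|\le C\sqrt W$, and $X(p)=p-a$ for $|p-a|\le\lambda$. Test \eqref{eq} with $\zeta X(u)$, where $\zeta$ is a cutoff between $B_{s/2}$ and $B_s$. This gives
\[
J\big(u,B_{s/2}\cap\{f<\lambda\}\big)\le C(\lambda+s^{-1})\,s\,q(s).
\]
A circle $\partial B_t$, $t\ge1$, that meets $\{f\ge\lambda\}$ carries energy at least $c\lambda^2$, by the one-dimensional Sobolev inequality. So if $\lambda$ is a large multiple of $\sqrt{q(s)}$, then $f<\lambda$ on $\partial B_t$ for at least half of the radii $t\in(s/4,s/2)$. For one of them, $\int_{\partial B_t}e(u)\le C(\lambda+s^{-1})q(s)$. Pohozaev's identity gives $2\int_{B_t}W(u)\le t\int_{\partial B_t}e(u)$. Together with \eqref{cacc}, this proves \eqref{iter}.

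Hence there are $s_1$ and $\eta_1$ such that $q(s/8)\le q(s)$ whenever $s\ge s_1$ and $q(s)\le\eta_1$. Iterating, we reach a radius in $[s_1/8,s_1)$ at which $q\le\eta_1$. After decreasing $\eta_1$, the gradient bound forces $f\le\delta_0$ at the center. If $\eta$ is small and $s_0$ is large, \eqref{cacc} lets us apply this to $B_{s/4}(z')$ for every $z'\in B_{s/2}(z)$. Now use \eqref{decay}.
\end{proof}

\subsection{Basic estimates for minimizers}
In this subsection we also assume (W2). Let $D\subset\Omega$ be a large half-disk, or a large trapezoid with fixed angles. Let $D'$ be the set of points of $D$ within distance $1$ of $\partial D$. For a minimizing solution $u$ and a bounded Lipschitz map $V$,
\begin{equation}\label{glue}
J(u,D)\le J(V,D)+CJ(V,D')+C\|u-V\|_{H^1(\partial D)}^2,
\end{equation}
where $C$ does not depend on the size of $D$. To see this, extend $(u-V)|_{\partial D}$ by linear interpolation to a map $G$ supported in $\overline{D'}$, and use $e(V+G)\le C(e(V)+|G|^2+|\nabla G|^2)$. The choice $V\equiv a_1$ gives $J(u,B_R^+)\le CR$.

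We use two known results. The first is that under \eqref{strict} there is a minimizing heteroclinic from $a$ to $b$, that is, a connection of energy $d(a,b)$ \cite{MS,ZS}. It converges exponentially at both ends. By induction on $d(a,b)$, any two wells $a,b$ are then joined by a chain of minimizing heteroclinics $U_1,\dots,U_n$ of total energy $d(a,b)$. For $L\ge1$ set
\[
\Gamma_L(y)=a+\sum_{j=1}^n\big(U_j(y-jL)-U_j(-\infty)\big),
\]
with $\Gamma_L\equiv a$ if $a=b$. This path approaches $a$ exponentially below $y=L$, and approaches $b$ exponentially above $y=nL$. It satisfies
\begin{equation}\label{Gamma}
\int_\R e(\Gamma_L)\,dy\le d(a,b)+Ce^{-cL},\qquad\|\partial_L\Gamma_L\|_{L^2}\le C .
\end{equation}

The second is Baldo's $\Gamma$-convergence theorem \cite{Ba}. Let $G$ be a bounded Lipschitz domain, and let $V_\rho$ be uniformly bounded maps with $J(V_\rho,\rho G)\le C\rho$. Then, as $\rho\to\infty$, a subsequence of $V_\rho(\rho\,\cdot)$ converges in $L^1(G)$ to some $w\in BV(G;\A)$, and
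\[
\int_{S_w\cap G}d(w^+,w^-)\,d\ch\le\liminf\rho^{-1}J(V_\rho,\rho G).
\]
Conversely, every $w\in BV(G;\A)$ is such a limit, with convergence of the energies, of smooth uniformly bounded maps.

Suppose the $V_\rho$ are defined on the half-plane and have trace $u_0$. As in \cite{G}, extend them by $u_0(x)$ to a strip of depth $t\rho$ below the wall, at a cost $Ct\rho$, and let $t\to0$. This gives
\begin{equation}\label{lsc}
J_*(w,s)\le\liminf\rho^{-1}J(V_\rho,B_{s\rho}^+).
\end{equation}

\section{Almost convexity of the stress potential}\label{sec3}

Let $u$ be as in Theorem \ref{thm1}. By \eqref{eq}, the rows of the symmetric matrix below are curl-free. So there is $\Phi\in C^2(\overline\Omega)$ with $\Phi(0)=0$ and
\begin{equation}\label{Phi}
\partial_{ij}\Phi=\partial_iu\cdot\partial_ju+\Big(W(u)-\frac12|\nabla u|^2\Big)\delta_{ij}.
\end{equation}
It satisfies $\Delta\Phi=2W(u)$ and $|D^2\Phi|\le e(u)$ in operator norm. We will use the following consequence of Jensen's formula. For a continuous subharmonic function $\Psi$,
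\begin{equation}\label{jensen}
\Delta\Psi\big(B_{s/2}(z)\big)\le10\Big(\sup_{B_s(z)}\Psi-\Psi(z)\Big).
\end{equation}

On the half-plane put $\varphi(x)=\Phi(x,0)$. Then
\begin{equation}\label{wall}
\varphi''=\frac12|u_0'|^2+W(u_0)-\frac12|\partial_yu(\cdot,0)|^2,\qquad\Phi_{xy}(\cdot,0)=u_0'\cdot\partial_yu(\cdot,0).
\end{equation}
We repeat the argument of \cite[Lemma 4.1]{G}. The quantity $|\varphi'(r)-\varphi'(-r)|$ is at most the energy on the semicircle of radius $r$, which is bounded along a sequence $r\to\infty$. By \eqref{data}, $\partial_yu(\cdot,0)\in L^2$. So both functions in \eqref{wall} are integrable, and $\nabla\Phi$ is bounded on the wall.

Choose $\beta$ with $\beta''=\max(-\varphi'',0)$. It is convex and Lipschitz. With $\Lambda=1+\sup|\Phi_y(\cdot,0)|$, define on $\R^2$
\[
\Psi(x,y)=\begin{cases}\Phi(x,y)+\beta(x),&y\ge0,\\ \varphi(x)+\beta(x)-\Lambda y,&y<0.\end{cases}
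\]
This function is convex in $\{y<0\}$, and $\Delta\Psi\ge2W(u)\chi_{\{y>0\}}\,dz+\ch|_{\{y=0\}}$. If $\Omega=\R^2$, let $\Psi=\Phi$. In both cases $|D^2\Psi|(B_R)\le CR$ for $R\ge1$, and $\nabla\Psi$ oscillates by at most $C(1+s)$ on any disk of radius $s$.

\begin{lemma}\label{touch}
Let $\kappa=\min(\eta,1)/20$ and $s\ge4s_0$. Let $\psi\in C^2(B_s(z))$ satisfy $D^2\psi\le(\kappa/s)I$. Suppose that $\Psi-\psi$ attains its maximum over $B_s(z)$ at $z$. Then
\[
D^2\psi(z)\ge-Ce^{-cs}I .
\]
The same holds with $\Phi$ in place of $\Psi$ if $B_s(z)\subset\Omega$.
\end{lemma}

\begin{proof}
On $B_s(z)$ we have $\Psi(z')-\nabla\psi(z)\cdot(z'-z)\le\Psi(z)+\kappa s/2$. By \eqref{jensen}, $\Delta\Psi(B_{s/2}(z))\le5\kappa s\le s/4$. Hence the wall does not meet $B_{s/4}(z)$, since otherwise its length in $B_{s/2}(z)$ would exceed $s/2$.

If $B_{s/4}(z)$ lies below the wall, then $D^2\psi(z)\ge D^2\Psi(z)\ge0$. Otherwise it lies in $\Omega$, and $\int_{B_{s/4}(z)}W(u)\le\eta s/4$. Lemma \ref{clear} then gives
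\[
D^2\psi(z)\ge D^2\Psi(z)\ge D^2\Phi(z)\ge-Ce^{-cs}I.
\]
The proof for $\Phi$ is the same.
\end{proof}

\begin{lemma}\label{lip}
$\nabla\Phi$ is bounded in $\Omega$.
\end{lemma}

\begin{proof}
It suffices to bound $\nabla\Psi$. In two dimensions $W^{2,1}$ embeds in $L^\infty$. By mollification, Poincar\'e's inequality and scaling, there are affine functions $P_R$ and a constant $L\ge1$ such that $\Psi_R=\Psi-P_R$ satisfies $|\Psi_R|\le LR$ on $B_R$ for all $R\ge1$. We show that $|\nabla\Psi_R|\le C$ on $B_{R/2}$ for all large $R$, with $C$ independent of $R$. Evaluating at one fixed point then bounds $\nabla P_R$, and the lemma follows.

Fix $z'\in B_{R/2}$ off the wall. Write $s=|z-z'|$ and $\psi(z)=12Ls-1/s$. Maximize $\Psi_R-\psi$ over the annulus $s_1\le s\le R/2$, where $s_1\geq 1$ will be chosen independently of $R$. The function is at most $-2LR+1$ where $s\ge R/4$, and at least $-LR-12Ls_1$ where $s=s_1$. So for large $R$, a maximum point $z$ has $s<R/4$.

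Suppose that $s\ge2s_1$, and put $\vartheta=\kappa/(24L+2)$. The disk $B_{\vartheta s}(z)$ lies in the annulus, and $D^2\psi\le(\kappa/\vartheta s)I$ there. The radial eigenvalue of $D^2\psi(z)$ is $-2/s^3$. Lemma \ref{touch} gives $2/s^3\le Ce^{-c\vartheta s}$, which is false if $s_1$ is large. Thus the maximum is attained where $s\le2s_1$.

Let $G=|\nabla\Psi_R(z')|$. Compare the maximum with the value at distance $3s_1$ from $z'$ in the direction of the gradient. The oscillation bound for $\nabla\Psi$ gives $3s_1G\le2s_1G+C(s_1,L)$. Hence $G\le C$.
\end{proof}

\begin{proposition}\label{convex}
For all $z_0,z_1\in\overline\Omega$ and $t\in[0,1]$,
\[
\Phi\big((1-t)z_0+tz_1\big)\le(1-t)\Phi(z_0)+t\Phi(z_1)+C\log(2+|z_1-z_0|).
\]
\end{proposition}

\begin{proof}
Let $\ell=|z_1-z_0|>0$, $\lambda=A\log(2+\ell)$ with $A$ a large constant, and $L=2\sup|\nabla\Phi|$. Moving the segment up by $(L+2)\lambda$ changes each term by $O(\lambda)$. So we may assume that, in orthonormal coordinates $(\xi,\zeta)$, the segment is $[0,\ell]\times\{0\}$ and the rectangle
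\[
Q=[0,\ell]\times[-(L+1)\lambda,(L+1)\lambda]
\]
lies in $\Omega$. Subtract from $\Phi$ an affine function of $\xi$ so that it vanishes at both ends of the segment. The new $\Phi$ is $L$-Lipschitz.

Let $\psi=\zeta^2/\lambda-\xi^2/\ell^2$, and let $(\xi,\zeta)$ maximize $\Phi-\psi$ over $Q$. Comparison with $(\xi,0)$ gives $|\zeta|\le L\lambda$. If $\lambda\le\xi\le\ell-\lambda$, then Lemma \ref{touch} applies with $s=\kappa\lambda/2$ and yields $2/\ell^2\le Ce^{-c\kappa\lambda/2}$. This is false for large $A$. So the maximum point is within $(L+1)\lambda$ of an end of the segment, and $\max_Q(\Phi-\psi)\le C\lambda$. Since $\psi\le0$ on the segment, $\Phi\le C\lambda$ there.
\end{proof}

\section{Uniqueness of the blow-down limit}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1: the limit of $\Phi$.} For a unit vector $\be\in\overline\Omega$, let $f(r)=\Phi(r\be)/r$. Proposition \ref{convex} gives
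\[
f(r)\le f(r')+C\,\frac{\log(2+r)}{r}
\]
for $1\le r\le r'\le2r$. Summing over dyadic scales, the same holds for all $r'\ge r$. Since $f$ is bounded, it has a limit. Therefore $\Phi(r\,\cdot)/r$ converges locally uniformly to a $1$-homogeneous Lipschitz function $H$. This function is convex by Proposition \ref{convex}, and
\begin{equation}\label{upper}
\Phi(z)\le H(z)+C\log(2+|z|).
\end{equation}

\emph{Step 2: the rays.} In polar coordinates $\Delta H=dr\otimes\mu(d\theta)$, where $\mu$ is a finite nonnegative measure. Moreover $2rW(u_r)\,dz\rightharpoonup\Delta H$ in $\Omega$. Suppose that $\be_\theta\in\Omega$ and $\mu(\{\theta\})<\eta$. For small $t$,
\[
\Delta H\big(\overline{B_t(\be_\theta)}\big)\le2t\,\mu([\theta-2t,\theta+2t])<2\eta t .
\]
Hence $\int_{B_{rt}(r\be_\theta)}W(u)\le\eta rt$ for all large $r$. By Lemma \ref{clear}, $u$ is exponentially close to a well on $B_{rt/4}(r\be_\theta)$, and so $\mu$ vanishes near $\theta$. It follows that $\mu=\sum_j\tau_j\delta_{\theta_j}$ is a finite sum with $\tau_j\ge\eta$.

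On each complementary sector $S$ we have $H(z)=p_S\cdot z$, and $\nabla H$ jumps by $\tau_j\nu_{\theta_j}$ across $l_{\theta_j}$. On the plane these jumps sum to zero. On the half-plane, their first components give $\sum_j\tau_j\sin\theta_j=\varphi'(+\infty)-\varphi'(-\infty)$, which is \eqref{flux} by \eqref{wall}.

On any subsector of $S$ with angles in a compact subset of those of $S$, the map $u$ converges exponentially to a single well $b_S$. Define $\tu=b_S$ on $S$. Since $D^2\Phi$ also decays exponentially on such subsectors, we have there
\begin{equation}\label{affine}
\Phi(z)=p_S\cdot z+c_S+O(e^{-c|z|}),\qquad\nabla\Phi(z)=p_S+O(e^{-c|z|}).
\end{equation}

\emph{Step 3: localization.} Let $z\in S$, and let $z_1$ be the point of the bisector of $S$ with $|z_1|=T|z|$. For a large fixed $T$, both $z_1$ and $(z+z_1)/2$ lie in a fixed subsector where \eqref{affine} holds. Proposition \ref{convex} at the midpoint gives $\Phi(z)\ge p_S\cdot z-C\log(2+|z|)$. With \eqref{upper},
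\begin{equation}\label{both}
|\Phi(z)-H(z)|\le C\log(2+|z|)\qquad\text{in }\Omega .
\end{equation}

Now let $z\in S$ satisfy $s:=\dist(z,\Sigma)\ge K_1\log(2+|z|)$. On $B_s(z)$ we have $\Delta(\Phi-H)=2W(u)$. As $s\le|z|$, \eqref{jensen} and \eqref{both} give
\[
\int_{B_{s/2}(z)}W(u)\le C\log(2+|z|)\le\eta s/2
\]
if $K_1$ is large. By Lemma \ref{clear}, $|u(z)-a|+|\nabla u(z)|\le Ce^{-cs}$ for some well $a$. For large $r$, the points of this kind with $|z|=r$ form a connected arc that meets the bisector, so $a=b_S$. This proves \eqref{main} at such points. At all other points it holds trivially once $K\ge cK_1$ and $C$ is large. Integration gives \eqref{rate}.
\end{proof}

\section{Classification of blow-down limits of minimizers}\label{sec5}

\subsection{Necessary conditions}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Linear growth was noted after \eqref{glue}, so Theorem \ref{thm1} applies and $\tu$ is a cone. Its minimality follows from the usual gluing argument. Let $w$ be a partition equal to $\tu$ outside $B_1$, and fix a small $t>0$. Let $V_R$ be a recovery family for $w$ on $G=B_{1+3t}\cap\{y>-2t\}$. Then
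\[
R^{-1}J(V_R,RG)\to J_*(w,1+3t)+2t\,d(a_1,a_2).
\]
By averaging, choose $t'\in(0,t)$ so that on the line $y=-t'R$ the integral of $|\nabla V_R|^2+|V_R-g|^2$ is $o(R)$, and so that the energy within distance $1$ of that line is $o(R)$. Put $V(x,y)=V_R(x,y-t'R)$.

In $A_{1+t,1+2t}$, the maps $\tu$ and $w(x,y-t')$ differ on a set of area $O(t^2)$. A second averaging therefore gives $s\in(1+t,1+2t)$ such that, for $D=B_{sR}^+$, the last two terms of \eqref{glue} are at most $CtR+o(R)$. By \eqref{lsc} and \eqref{glue}, $\Theta(\tu)\le J_*(w,1+3t)+Ct$. Letting $t\to0$ shows that $\tu$ is minimizing.

For \eqref{chain}, we apply the pinching argument of \cite{G} to several sectors at once. Let $Z$ be the sum in \eqref{chain}. If it consists of two terms, with angles $0$ and $\pi$, then \eqref{chain} is the triangle inequality. Otherwise $Z\ne0$ points strictly between $\be_{\alpha_{p+1}}$ and $\be_{\alpha_q}$. For $p<l\le q$, replace the radius ending at $\be_{\alpha_l}$ by the segment from $tZ/|Z|$ to $\be_{\alpha_l}$. Join $0$ to $tZ/|Z|$ by an interface between $b_p$ and $b_q$. The energy changes by $t(d(b_p,b_q)-|Z|)+O(t^2)$, and \eqref{chain} follows.

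Finally, if $b_p=b_q$ with $p<q$, then \eqref{chain} gives $Z=0$. This forces $\alpha_{p+1}=0$ and $\alpha_q=\pi$, so $b_p=a_1$ and $b_q=a_2$, a contradiction.
\end{proof}

\subsection{Existence}
Fix $t_0>0$ so that, for $b\in\A$, $d(p,b)\le t_0$ implies $|p-b|\le\delta_0$. For such $p$ we have $W(p)\ge c\,d(p,b)$.

\begin{lemma}\label{oned}
Let $\gamma\in H^1([0,T];\R^m)$, $b\in\A$ and $\psi=d(\gamma,b)$. If $\{\psi\le t_0\}$ has measure at least $\ell>0$, then
\[
\int_0^Te(\gamma)\ge\psi(0)+\psi(T)-Ce^{-c\ell}.
\]
\end{lemma}

\begin{proof}
For $t\ge\min\psi$, the energy on $\{\psi>t\}$ is at least $\psi(0)+\psi(T)-2t$. If for some $t\in(0,t_0]$ the energy on $\{\psi\le t\}$ is at least $2t$, we are done. Otherwise each set $\{t/2<\psi\le t\}$ with $t=2^{-j}t_0$ has measure at most $C$, because $W(\gamma)\ge ct$ on it. Then $\min\psi\le Ce^{-c\ell}$, and we take $t=\min\psi$.
\end{proof}

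\begin{proof}[Proof of Theorem \ref{thm2}(b)]
Let $v$ be stably minimizing, and write $\Theta=\Theta(v)$.

\emph{Step 1: approximate solutions.} Around each jump ray of $v$ take a narrow sector, with coordinates $x$ along the ray and $y$ across it. At the wall, $y$ is the height. For large $x$ set $V=\Gamma_{A\log x}(y)$ in this sector, where $\Gamma$ joins the phases on its two sides and $A$ is large. Set $V=v$ outside the sectors. Interpolate near their slanted sides, where the discrepancy is exponentially small, and extend smoothly to the remaining bounded region. Finally, add $(1-y)_+(u_0(x)-V(x,0))$, in the original coordinates.

By \eqref{Gamma}, the excess energy per unit length along each ray is $O(x^{-2})$. The last correction costs a finite amount, by \eqref{data}. So $V$ is bounded and Lipschitz, has trace $u_0$, and satisfies $J(V,B_r^+)\le\Theta r+C$.

Let $u^R$ minimize $J(\cdot,B_R^+)$ with boundary values $V$, and extend it by $V$ outside $B_R^+$. By (W2) and truncation, the $u^R$ are uniformly bounded. Also $J(u^R,B_r^+)\le\Theta r+C$ for $r\ge R$. Define
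\[
\M(r)=\int_0^\pi d\big(u^R(r\be_\theta),v(\be_\theta)\big)\,d\theta .
\]
This function is continuous, tends to $0$ as $r\to\infty$, and satisfies
\begin{equation}\label{Mvar}
|\M(s)-\M(s')|\le\int_{A_{s,s'}}\frac{\sqrt{2W(u^R)}\,|\partial_ru^R|}{|z|}\,dz .
\end{equation}
Fix a small $\delta>0$. Let $\rho=\rho_R\ge1$ be the least number such that $\M\le\delta$ on $[\rho,\infty)$.

For $r\ge\rho$, apply Lemma \ref{oned}, with $\ell=cr$, to the arc of radius $r$ in each sector of $v$. Adding the results and using the triangle inequality, the tangential and potential energy on the semicircle is at least
\[
\Theta-C\big(e^{-cr}+|u_0(r)-a_1|^2+|u_0(-r)-a_2|^2\big).
\]
The error is integrable in $r$. Subtracting this lower bound from the upper bound on large half-disks gives
\begin{equation}\label{key}
J(u^R,B_s^+)+\frac12\int_{\{|z|>s\}}|\partial_ru^R|^2\le\Theta s+C\qquad(s\ge\rho),
\end{equation}
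with $C$ independent of $R$.

\emph{Step 2: $\rho_R$ stays bounded as $R\to\infty$.} Suppose that $\rho\to\infty$ along a sequence. Then $\M(\rho)=\delta$. By \eqref{key} and \eqref{lsc}, a subsequence of $u^R(\rho\,\cdot)$ converges in $L^1_{loc}$ to a partition $w$ with $J_*(w,s)\le\Theta s$ for $s\ge1$. For almost every $s$, the slice of $w$ at radius $s$ is its trace, it defines a cone $v_s$, and (along a further subsequence)
\[
\M(s\rho)\to\M_w(s):=\int_0^\pi d(v_s,v)\,d\theta.
\]
We consider only such $s$.

For $s>1$ we have $\M_w(s)\le\delta$. Extending $w|_{B_s}$ by $v$ and using the minimality of $v$, we get $J_*(w,s)\ge(\Theta-\delta)s$. The coarea formula then gives
\[
\int_1^2\Theta(v_s)\,ds\le2\Theta-(\Theta-\delta)=\Theta+\delta .
\]
Each of these $v_s$ passes through the phases of $v$ in order, so $\Theta(v_s)\ge\Theta$. The values of $\Theta(\cdot)$ on cones form a locally finite set. Hence, if $\delta$ is small, $\Theta(v_{\bar s})=\Theta$ for some $\bar s\in(1,2)$. By (S2), $v_{\bar s}$ is minimizing, and so $J_*(w,\bar s)=\Theta\bar s$.

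Now \eqref{lsc} and \eqref{key} give $\int_{\{|z|>\bar s\rho\}}|\partial_ru^R|^2=o(\rho)$. Apply \eqref{Mvar} and the Cauchy--Schwarz inequality on dyadic annuli, and recall that $\M(\infty)=0$. We obtain
\[
\M(\bar s\rho)\le\sum_{j\ge0}C(2^j\rho)^{-1/2}\,o(\rho)^{1/2}\to0 .
\]
Thus $v_{\bar s}=v$, and (S1) gives $w=v$ in $B_{\bar s}$.

For almost every $s<1$ we therefore have $\M(s\rho)\to0$. By \eqref{key} and \eqref{lsc}, $J(u^R,A_{s\rho,\rho})\le\Theta(1-s)\rho+o(\rho)$. So \eqref{Mvar} yields $\delta=\M(\rho)\le\Theta(1-s)/s+o(1)$. This is impossible for $s$ near $1$.

\emph{Step 3: the limit.} By elliptic estimates up to the wall, a subsequence of $u^R$ converges in $C^1_{loc}(\overline{\R^2_+})$ to a minimizing solution $u$ with trace $u_0$ and bounded gradient. By Step 2, for each small $\delta$ the function $\M$ associated with $u$ is at most $\delta$ for all large $r$. Hence the blow-down of $u$ is $v$.
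\end{proof}

\subsection{Stably minimizing cones}

\begin{proof}[Proof of Theorem \ref{thm2}(c)]
Every cone has $\Theta\ge d(a_1,a_2)$. By the coarea formula, every partition satisfies $J_*(w,s)\ge d(a_1,a_2)s$, and equality forces $w$ to be homogeneous in $B_s$. Hence all cones with $\Theta=d(a_1,a_2)$ are minimizing and satisfy (S1) and (S2). This covers $k=1$.

In the simplex case we use a paired calibration \cite{LM}, as in \cite{G}. Let $v$ satisfy \eqref{chain}. Its phases are then distinct, and $\xi(b_l)=\sum_{j\le l}\sigma_j\nu_{\alpha_j}$ is $1$-Lipschitz for $d$. By Kirszbraun's theorem, $\xi$ extends to a $1$-Lipschitz map $(\A,d)\to\R^2$. Let $n$ be the normal to $S_w$ pointing toward the side $w^+$. If $w$ has the same trace as $v$ on the unit semicircle, the divergence theorem gives
\begin{equation}\label{cal}
J_*(w,1)-\Theta(v)=\int_{S_w\cap B_1\cap\{y\ge0\}}\big[d(w^+,w^-)-(\xi(w^+)-\xi(w^-))\cdot n\big]\,d\ch\ge0 .
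\end{equation}
So $v$ is minimizing.

Suppose that the inequalities \eqref{chain} are strict. Shorten slightly all edges of the simplex except the edges $\{b_{l-1},b_l\}$. The new lengths still belong to a simplex, and Kirszbraun's theorem now gives $|\xi(a)-\xi(a')|<d(a,a')$ for all the shortened edges. If equality holds in \eqref{cal}, then $w$ jumps only from some $b_{l-1}$ to $b_l$, with normal $\nu_{\alpha_l}$. No other well can then appear. In $B_1^+$, the indicator of $\{w\in\{b_l,\dots,b_k\}\}$ is a function of $z\cdot\nu_{\alpha_l}$, so it is determined by its trace on the semicircle. This proves (S1).

All triangle inequalities in a nondegenerate simplex are strict. So a cone close to $v$ with the same $\Theta$ has the same phases and nearby angles. It satisfies \eqref{chain}, and (S2) follows.
\end{proof}

\section{Asymptotic behavior near the sharp interface}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm3}]
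Fix one of the rays of Theorem \ref{thm1}, or the ray $l_0$. Use coordinates $x$ along it and $y$ across it. Let $I(x)=(-\varepsilon x,\varepsilon x)$ for an interior ray and $I(x)=(0,\varepsilon x)$ for $l_0$, with $\varepsilon$ small. Let $a$ and $b$ be the phases below and above the ray, with $a=a_1$ for $l_0$. Put $\sigma=d(a,b)$, which may be zero, and
\[
E(x)=\int_{I(x)}\Big(\frac12|u_y|^2+W(u)\Big)dy,\qquad F(x)=\frac12\int_{I(x)}|u_x|^2dy .
\]
Let $\omega(x)=e^{-cx}$ for an interior ray and $\omega(x)=e^{-cx}+|u_0(x)-a_1|^2$ for $l_0$. This function is integrable at $+\infty$, and $X:=E-\sigma+C\omega\ge0$ for a suitable $C$.

Apply \eqref{glue} on $\{R<x<2R,\ y\in I(x)\}$ with $V=\Gamma_{A\log R}(y)$ and $A$ large. By \eqref{main}, the boundary term is $O(\log R)$. With \eqref{Gamma} we get
\begin{equation}\label{excess}
\int_R^{2R}(X+F)\,dx\le C\log R .
\end{equation}

\emph{Proof of (a).} Let the ray be interior, with weight $\tau$. Formula \eqref{Phi} is invariant under rotations, so $\Phi_{yy}=\frac12|u_y|^2-\frac12|u_x|^2+W(u)$. We use \eqref{affine} at both ends of $I(x)$, where the two vectors $p_S$ have the same $x$-component. This gives
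\begin{align}
E(x)-F(x)=\int_{I(x)}\Phi_{yy}\,dy&=\tau+O(e^{-cx}),\label{mass}\\
\int_{I(x)}y\,\Phi_{yy}\,dy=\big[y\Phi_y-\Phi\big]_{-\varepsilon x}^{\varepsilon x}&=\tau h+O(e^{-cx}),\label{moment}
\end{align}
for a constant $h$. (A first-moment identity for the stress tensor also appears in \cite{G3}.) Averaging \eqref{mass} over $[R,2R]$ and using \eqref{excess}, we find $\tau=\sigma$. Since $\tau>0$, the phases $a$ and $b$ differ.

\emph{Proof of (b).} We first show that there are $X_0,T>0$ with the following property. If $x$ is large and $E(x)\le\sigma+X_0$, then for some $y_0(x)$,
\begin{equation}\label{core}
|u(x,y)-a|\le\delta_0\ \text{ for }y\le y_0(x),\qquad|u(x,y)-b|\le\delta_0\ \text{ for }y\ge y_0(x)+T .
\end{equation}
Take $\delta\ll\delta_0$ and $X_0$ small. By \eqref{strict}, the slice stays at distance more than $\delta$ from all other wells. Let $y_0$ be its last point within $\delta$ of $a$, and $y_1$ the next point within $\delta$ of $b$. Then $y_1-y_0\le C/\delta^2$, and $[y_0,y_1]$ carries energy at least $\sigma-C\delta^2$. The remaining energy is at most $X_0+C\delta^2$, which is too little to move from distance $\delta$ to distance $\delta_0$ from a well. This proves \eqref{core}.

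By \eqref{main}, $y_0(x)=O(\log x)$. If $U$ is a fixed minimizing heteroclinic from $a$ to $b$, then \eqref{core} and the energy bound give $\|u(x,\cdot)-U(\cdot-y_0(x))\|_{H^1(I(x))}\le C$.

By \eqref{excess}, there are arbitrarily large $x$ with $E(x)\le\sigma+X_0$. Take two of them, $x_1\ll x_2$, and let $\lambda(x)$ be the affine function equal to $y_0(x_i)$ at $x_i$. Apply \eqref{glue} between $x_1$ and $x_2$ with $V=U(y-\lambda(x))$. The tilt costs $O((\log x_2)^2/(x_2-x_1))$, and the boundary terms are bounded. Letting $x_2\to\infty$, we obtain $\int^\infty(X+F)\,dx<\infty$.

Since $\Delta u_x=D^2W(u)u_x$, interior estimates give $F(x)\le C\int_{x-1}^{x+1}F+Ce^{-cx}\to0$. By \eqref{mass}, $E(x)\to\sigma$. So \eqref{core} holds for all large $x$. If $|x-x'|\le1$, the two slices are at bounded $L^2$ distance, and hence $|y_0(x)-y_0(x')|\le C$. Then \eqref{decay} shows that $|\nabla u|$, and the distance from $u$ to the relevant well, are at most $Ce^{-c|y-y_0(x)|}$. Using \eqref{mass},
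\[
\int_{I(x)}y\,\Phi_{yy}\,dy=\sigma y_0(x)+O(1).
\]
Comparing with \eqref{moment}, we see that $y_0$ is bounded. This is the decay estimate in (b).

Precompactness of the slices follows from Schauder estimates. A limit $U$ joins $a$ to $b$ and has energy at most $\sigma$. So it is a minimizing heteroclinic, and $\frac12|U'|^2=W(U)$. As $F(x)\to0$, \eqref{moment} passes to the limit and gives $\int y|U'|^2dy=\sigma h$. The set of limits is connected, and it contains at most one translate of each heteroclinic. If it is countable, it is a single point.

\emph{Proof of (c).} Take the ray $l_0$. Suppose first that $\alpha_1>0$, so that $a=b=a_1$. By \eqref{excess}, $E(x_j)\to0$ for some $x_j\to\infty$, and then $\|u(x_j,\cdot)-a_1\|_{H^1(I(x_j))}\le C$. Using \eqref{glue} with $V\equiv a_1$ between these slices, we see that $u$ has finite energy in $\{0<y<\varepsilon x\}$. By the gradient bound, $u\to a_1$ uniformly there. The rest of the sector is covered by \eqref{main}.

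Now let $\alpha_1=0$. Since $b\ne a_1$, \eqref{main} gives $Y(x)\le C\log x$. Put $f=|u_y|-\sqrt{2W(u)}$. Then
\[
E(x)=\int_{I(x)}\sqrt{2W(u)}\,|u_y|\,dy+\frac12\|f\|_{L^2(I(x))}^2,
\]
so $\|f\|^2_{L^2(I(x))}\le2X(x)$. For $0<y<Y(x)$ we have $\partial_y|u-a_1|\le C_1|u-a_1|+|f|$. Gronwall's inequality gives
\[
\delta_0\le e^{C_1Y(x)}\big(|u_0(x)-a_1|+C\|f\|_{L^2(I(x))}\big).
\]
Hence $e^{-2C_1Y}\le C(X+\omega)$, and by \eqref{excess},
\[
\int_R^{2R}e^{-2C_1Y(x)}\,dx\le C\log R .
\]
The set of $x\in[R,2R]$ with $Y(x)<(8C_1)^{-1}\log x$ therefore has measure at most $CR^{1/4}\log R$. This completes the proof.
\end{proof}

\begin{rmk}\label{threshold}
In Theorem \ref{thm2}(b), ``stably minimizing'' cannot be replaced by ``minimizing''. Let $N=3$, with all tensions equal to $\sigma$, and let $u_0$ be a minimizing heteroclinic from $a_2$ to $a_1$. The cone with phases $a_1,a_3,a_2$ and angles $\pi/6,5\pi/6$ is minimizing by Theorem \ref{thm2}(c). Suppose it were the blow-down of a minimizing solution $u$ with trace $u_0$. By Theorem \ref{thm3}(a), identity \eqref{flux} would read
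\[
\sigma=\sigma-\frac12\int_\R|\partial_yu(x,0)|^2dx.
\]
Then $u(x,y)$ and $u_0(x)$ have the same Cauchy data on the wall, and they coincide by unique continuation. But the blow-down of $u_0(x)$ has only two phases.
\end{rmk}

\end{document}
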